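\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\mS}{\mathbb{S}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[$L^p$-spectrum of the Dirac operator via weights]
{$L^p$-spectrum of the Dirac operator on hyperbolic products via a weighted
$L^2$-estimate}
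\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58J50, 53C27}
\keywords{Dirac operator, $L^p$-spectrum, exponential weights, hyperbolic space}

\begin{abstract}
Ammann and Gro\ss e determined the $L^p$-spectrum of the Dirac operator on the
product of a hyperbolic space and a closed spin manifold. We give a short proof
of their theorem for all $1\le p\le\infty$. The Dirac equation is solved in $L^p$
by solving it in a weighted $L^2$-space whose weight is built from the right hand
side.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Whether the $L^p$-spectrum of an elliptic operator varies with $p$ is largely a
matter of volume growth. Independence of $p$ was proved by Hempel and Voigt
\cite{HV} for Schr\"odinger operators on $\mR^n$, and by Kordyukov \cite{Kord} and
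Sturm \cite{Sturm} on large classes of manifolds of subexponential growth. On
hyperbolic space, the $L^p$-spectrum of the Laplacian fills a parabolic region
that changes with $p$, see \cite{DST}. Taylor \cite{Taylor} showed that on any
manifold of bounded geometry the spectrum lies in such a region, determined by the
growth rate and the bottom of the $L^2$-spectrum. Charalambous and Lu \cite{CL}
extended this to forms, under weaker geometric assumptions.

For Dirac operators, the subexponential case was studied by Charalambous and
Gro\ss e \cite{CG}. The basic example of exponential growth is due to Ammann and
Gro\ss e \cite{AG}, and it is the subject of this paper.

Let $N$ be a closed Riemannian spin manifold, possibly a point, with Dirac
operator $D^N$. Let $\lambda_0\ge0$ be such that $\lambda_0^2$ is the smallest
eigenvalue of $(D^N)^2$. For $k\ge0$ and $c\ge0$ let $\mH_c^{k+1}$ be the simply
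connected space form of curvature $-c^2$; it is Euclidean if $ck=0$. We write $D$
for the Dirac operator of the Riemannian product $M=\mH_c^{k+1}\times N$.

\begin{thm}[Ammann--Gro\ss e {\cite[Theorem~1.1]{AG}}]\label{main}
For every $p\in[1,\infty]$ the $L^p$-spectrum of $D$ equals
\[
\sigma_p:=\left\{\mu\in\mC\ \middle|\ \mu^2=\lambda_0^2+\kappa^2\text{ for some }
\kappa\in\mC\text{ with }|\Im\kappa|\le ck\left|\frac1p-\frac12\right|\right\}.
\]
In particular, $D\colon H_1^p\to L^p$ is boundedly invertible exactly when
$\lambda_0>ck\left|\frac1p-\frac12\right|$.
\end{thm}

The proof in \cite{AG} constructs the Green function of $D-\mu$, finds its
spherical mode by representation theory, and derives its decay from a system of
ordinary differential equations for each eigenvalue of $D^N$. Stein interpolation
then shows that the spectrum lies in $\sigma_p$. The converse uses test spinors for
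the boundary of $\sigma_p$, a second interpolation, and a comparison of $D$ with
$D^2$. We know of no other proof in the literature. The closest general method is
that of \cite{Taylor,CL}, which combines finite propagation speed, a wave
parametrix or heat kernel bounds, and again interpolation.

The proof below needs no Green function, no heat or wave equation, and no
interpolation theorem. To solve $(D-\mu)u=f$ for $f\in L^p$, $p\le2$, we work in
$L^2(W^{1-2/p}\dd x)$, where
\[
W(x)=\int_M e^{-\gamma d(x,y)}|f(y)|^p\dd y,\qquad\gamma>ck.
\]
This space embeds into $L^p$ because $W$ is integrable. Passing to it changes $D$
by a term of size at most $\gamma(\frac1p-\frac12)$, and this is the origin of the
constant in the theorem.

The individual devices are classical. Conjugation with exponential weights goes
back to Combes and Thomas \cite{CT}. With small exponents it is a standard step
towards $p$-independence \cite{Sturm,Shubin,CG}, whereas here the sharp exponent is
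needed. Obtaining $L^p$-results from weighted $L^2$-results by adapting the weight
to the function is the idea of Rubio de Francia's extrapolation \cite{RdF}. Our
eigenspinors are Poisson transforms, cf.\ \cite{BBK}; for Laplacians,
$L^p$-eigenfunctions with $p>2$ appear in \cite{Taylor,CL}. Damping them is an
argument of Shnol type, cf.\ \cite{Shubin}. Our contribution is the combination of
these devices into a direct proof.

\medskip
{\it Outline of the proof of Theorem~\ref{main}}

Section~\ref{sec.prelim} fixes the notation. By duality
(Appendix~\ref{app}), each inclusion has to be shown on one side of $p=2$ only.

Sections~\ref{sec.par}--\ref{sec.upper}: A local parametrix makes the right hand
side bounded. Lemma~\ref{weighted} solves the weighted $L^2$-problem by completing
a square. Together they show for $p\le2$ that the spectrum lies in $\sigma_p$.

Sections~\ref{sec.eigen} and~\ref{sec.lower}: Averaging a plane wave over rotations
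gives an eigenspinor of controlled growth. For $p\ge2$ this puts every point of
$\sigma_p$ into the spectrum.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec.prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Notation}
We set $m=\dim M$ and denote the spinor bundle by $\Sigma_M$. Clifford
multiplication is skew-adjoint with $X\cdot X\cdot{}=-|X|^2$. The $L^2$-product
$(.,.)$ is antilinear in the second entry, $p^*$ is the exponent conjugate to $p$,
and constants $C$ may change from line to line.

The $L^p$-spectrum $\Spec_{L^p}(D)$ is the spectrum of the closed operator $D$ on
$L^p$ with domain $H_1^p=\{u\in L^p\mid Du\in L^p\}$, where $Du$ is understood
distributionally. If $h$ is a locally Lipschitz function and $u$ and $Du$ are
locally integrable, then
\begin{equation}\label{leibniz}
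D(hu)=h\,Du+\nabla h\cdot u.
\end{equation}

For $a\ge0$ let
\begin{equation}\label{parabola}
\Pi_a:=\{\kappa^2\mid |\Im\kappa|\le a\}=\{z\in\mC\mid |z|-\Re z\le2a^2\}.
\end{equation}
The second description shows that $\Pi_a$ is closed, invariant under complex
conjugation, and stable under adding nonnegative numbers. By definition,
$\mu\in\sigma_p$ means $\mu^2-\lambda_0^2\in\Pi_{ck|1/p-1/2|}$. In particular,
$\sigma_p$ shrinks as $\lambda_0$ grows. Treating the components of $N$ separately,
we may thus assume that $N$ is connected.

Let $d$ be the distance on $M$. Spheres of radius $r$ in $\mH_c^{k+1}$ have volume
at most $Cr^ke^{ckr}$, and $N$ is compact. Hence
\begin{equation}\label{volume}
\sup_{y\in M}\int_M e^{-\gamma d(x,y)}\dd x<\infty\qquad\text{for all }\gamma>ck.
\end{equation}

\subsection{The Dirac operator on the product}\label{sec.product}
If $ck=0$, we use Euclidean coordinates $x_0,\dots,x_k$ on $\mH_c^{k+1}$ and the
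frame $e_j=\partial_j$. If $ck>0$, we use the half space $x_0>0$ with the metric
$(cx_0)^{-2}\sum_j\mathrm{d}x_j^2$ and the frame $e_j=cx_0\partial_j$. A lift of this
frame to the spin structure identifies $\Sigma_M$ with the pullback of a Clifford
bundle $E\to N$. By the conformal covariance of the Dirac operator
\cite[II.\S5]{LM},
\begin{equation}\label{dirac}
D=D^{\mH}+D^E,\qquad
D^{\mH}u=\begin{cases}
\sum_j e_j\cdot\partial_ju&\text{if }ck=0,\\[1mm]
c\,x_0^{1+k/2}\sum_j e_j\cdot\partial_j\bigl(x_0^{-k/2}u\bigr)&\text{if }ck>0.
\end{cases}
\end{equation}
Here $D^E$ is the Dirac operator of $E$. The $e_j$ act as parallel endomorphisms of
$E$ which anticommute with each other and with $D^E$. Decomposing the spinor module
of $M$ into irreducible modules for the Clifford algebra of $N$, we see that $D^E$
is a direct sum of operators $\pm D^N$. So the smallest eigenvalue of $(D^E)^2$ is
$\lambda_0^2$.

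As $D^{\mH}$ and $D^E$ are formally self-adjoint and anticommute,
$\|Du\|_2^2=\|D^{\mH}u\|_2^2+\|D^Eu\|_2^2$ for $u\in C_c^\infty$. By density (see
Appendix~\ref{app}) we obtain
\begin{equation}\label{gap}
\|Du\|_2\ge\lambda_0\|u\|_2\qquad\text{for all }u\in H_1^2.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A local parametrix}\label{sec.par}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following lemma is standard in bounded geometry, cf.\ \cite{Shubin}, and holds
for every $\mu$. We include the classical proof by Levi's iteration.

\begin{lemma}\label{parametrix}
Let $\mu\in\mC$. There are integral operators $Q$ and $S$ with kernels supported in
$\{d(x,y)\le1\}$, bounded on $L^p$ for all $p\in[1,\infty]$, such that the kernel of
$S$ is bounded and
\[
(D-\mu)Qf=f-Sf\qquad\text{for all }f\in L^p.
\]
\end{lemma}

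\begin{proof}
Fix $0<\rho<\frac1{m+1}$ below half the injectivity radius, and
$\chi\in C_c^\infty([0,\rho))$ with $\chi=1$ near $0$. For $y\in M$ let $r=d(.,y)$,
and let $\tau(x)\colon\Sigma_M|_y\to\Sigma_M|_x$ be the radial parallel transport. We
imitate the Euclidean fundamental solution and set
\[
P(.,y):=-V\cdot\tau,\qquad V:=\frac{\chi(r)\,r^{1-m}}{\vol(\mS^{m-1})}\,\nabla r.
\]
Away from $y$ the field $V$ is a gradient. So, in a local orthonormal frame $(v_i)$,
\[
D\,P(.,y)=(\diver V)\,\tau-\sum_i v_i\cdot V\cdot\nabla_{v_i}\tau,\qquad
\diver V=\frac{\chi'+\chi\,\partial_r\log J}{\vol(\mS^{m-1})}\,r^{1-m},
\]
where $J$ is the volume density in normal coordinates. Both expressions are
$O(r^{1-m})$, uniformly in $y$ since $M$ has bounded geometry. Integration by parts
over $\{r>\epsilon\}$ produces the boundary density
$\nabla r\cdot P(.,y)=\epsilon^{1-m}\tau/\vol(\mS^{m-1})$ on $\{r=\epsilon\}$, which
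tends to $\delta_y\Id$ as $\epsilon\to0$. Thus
\[
(D-\mu)P(.,y)=\delta_y\Id-K(.,y),\qquad |P|+|K|\le Cr^{1-m}\,\mathbf 1_{\{r<\rho\}}.
\]
For the associated operators this reads $(D-\mu)P=1-K$. Hence
$Q:=P(1+K+\dots+K^m)$ and $S:=K^{m+1}$ satisfy the claimed identity and the support
condition.

Young's inequality \cite[Theorem~0.3.1]{Sogge} says that a kernel with uniformly
bounded $L^s$-norms in each variable maps $L^{q_1}$ boundedly to $L^{q_2}$ if
$\frac1{q_1}-\frac1{q_2}=1-\frac1s$. It applies to $P$ and $K$ with $s=1$ and with
$s=\frac{m+1}m$. The first choice gives boundedness on $L^p$. By the second, each
factor $K$ lowers the reciprocal exponent by $\frac1{m+1}$. So $S$ is bounded from
$L^1$ to $L^\infty$, i.e., its kernel is essentially bounded.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Dirac operator with exponential weights}\label{sec.weight}
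%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By \eqref{leibniz} we have $e^{\phi}De^{-\phi}=D-\nabla\phi\,\cdot$. We control this
operator by comparing it with the unitary conjugates
$e^{-\ii t\phi}De^{\ii t\phi}$, $t\in\mR$.

\begin{lemma}\label{weighted}
Let $\phi\colon M\to\mR$ be Lipschitz with $|\nabla\phi|\le a$, and set
$T:=D-\nabla\phi\,\cdot$. If $\mu^2-\lambda_0^2\notin\Pi_a$, then
$T-\mu\colon H_1^2\to L^2$ is bijective.
\end{lemma}

\begin{proof}
The operator $Y:=\ii\nabla\phi\,\cdot$ is self-adjoint with $\|Y\|\le a$. Hence
$T=D+\ii Y$ is closed on $H_1^2$, and $T^*=D-\ii Y$. Let $u\in H_1^2$ with
$\|u\|_2=1$. Inequality \eqref{gap} for $e^{\ii t\phi}u$ says that the polynomial
\[
q(t):=\|Du\|_2^2+2t\Re(Du,Yu)+t^2\|Yu\|_2^2-\lambda_0^2
\]
is nonnegative on $\mR$. Thus $q(t)=(bt+s)^2+h$ with $b=\|Yu\|_2\le a$, $s\in\mR$ and
$h\ge0$. Evaluating at $t=\ii$ we find
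\[
(Tu,T^*u)-\lambda_0^2=q(\ii)=(s+\ii b)^2+h\in\Pi_a.
\]
Let $\delta>0$ be the distance from $\mu^2-\lambda_0^2$ to $\Pi_a$, and let
$F:=\|(T-\mu)u\|_2$. Since $(Tu,u)=(u,T^*u)$ and
$T^*+\bar\mu=(T-\mu)-2\ii Y+2\Re\mu$, we get
\[
\delta\le\bigl|(Tu,T^*u)-\mu^2\bigr|
=\bigl|\bigl((T-\mu)u,(T^*+\bar\mu)u\bigr)\bigr|\le F\,(F+2a+2|\mu|).
\]
So $F$ has a positive lower bound independent of $u$. Therefore $T-\mu$ is injective
with closed range. The same argument for $-\phi$ and $\bar\mu$ shows that
$T^*-\bar\mu$ is injective, so the range is also dense.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $L^p$-spectrum lies in $\sigma_p$}\label{sec.upper}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{prop}\label{upper}
For $1\le p\le2$ we have $\Spec_{L^p}(D)\subset\sigma_p$.
\end{prop}

\begin{proof}
Let $\mu\notin\sigma_p$ and $\theta:=\frac1p-\frac12$. By \eqref{parabola} there is
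$\gamma>ck$ with $\mu^2-\lambda_0^2\notin\Pi_{\gamma\theta}$. By the closed graph
theorem it suffices to show that $D-\mu\colon H_1^p\to L^p$ is bijective.

\emph{Surjectivity.} Let $0\ne f\in L^p$, take $Q$ and $S$ from
Lemma~\ref{parametrix}, and set
\[
W(x):=\int_M e^{-\gamma d(x,y)}|f(y)|^p\dd y\in(0,\infty).
\]
Then $W\in L^1$ by \eqref{volume}, and $\log W$ is $\gamma$-Lipschitz by the triangle
inequality. The kernel of $S$ is bounded and supported in $\{d\le1\}$, so H\"older's
inequality gives
\[
|Sf(x)|^p\le C\int_{\{d(x,.)\le1\}}|f|^p\le CW(x).
\]
Hence $|W^{-\theta}Sf|\le CW^{1/2}$, and $W^{-\theta}Sf\in L^2$. Lemma~\ref{weighted}
with $\phi=-\theta\log W$ and $a=\gamma\theta$ yields $v\in H_1^2$ with
$(T-\mu)v=W^{-\theta}Sf$. By \eqref{leibniz} and H\"older's inequality,
\[
(D-\mu)(W^\theta v)=Sf,\qquad\|W^\theta v\|_p\le\|W\|_1^\theta\,\|v\|_2<\infty.
\]
Thus $u:=Qf+W^\theta v$ lies in $L^p$ and solves $(D-\mu)u=f$. In particular
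$u\in H_1^p$.

\emph{Injectivity.} Let $u\in L^p$ with $Du=\mu u$. By elliptic regularity $u$ is
smooth. Let $Q'$ and $S'$ be the operators of Lemma~\ref{parametrix} for $\bar\mu$.
For $f\in C_c^\infty$ the spinor $Q'f$ has compact support, and so
\[
(u,f)-(u,S'f)=(u,(D-\bar\mu)Q'f)=0.
\]
The operator $S'$ is bounded from $L^2$ to $L^2\cap L^\infty\subset L^{p^*}$.
Therefore $|(u,f)|\le C\|u\|_p\|f\|_2$, which means $u\in L^2$. Then $u\in H_1^2$, and
Lemma~\ref{weighted} with $\phi=0$ gives $u=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of eigenspinors}\label{sec.eigen}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the coordinates of Section~\ref{sec.product} let $o=0$ if $ck=0$, and
$o=(1,0,\dots,0)$ otherwise. From now on $r$ is the distance from $\{o\}\times N$.

\begin{lemma}\label{eigen}
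Let $\mu,\kappa\in\mC$ with $\mu^2=\lambda_0^2+\kappa^2$. There is a smooth spinor
$u\ne0$ with $Du=\mu u$ and
\[
|u|\le C_\epsilon\,e^{(|\Im\kappa|-ck/2+\epsilon)r}\qquad\text{for every }\epsilon>0.
\]
\end{lemma}

\begin{proof}
Choose $\alpha=\pm\ii\kappa$ with $\Re\alpha=|\Im\kappa|$. The operator
$L_\alpha:=\alpha\,e_0\cdot{}+D^E$ preserves the finite-dimensional space
$\ker((D^E)^2-\lambda_0^2)\ne\{0\}$, and there $L_\alpha^2=\lambda_0^2-\alpha^2=\mu^2$.
So it has an eigenvector $\psi$ in this space with eigenvalue $\mu$ or $-\mu$. In the
second case we replace $\psi$ by $e_1\cdot\psi$ if $k\ge1$, and $(\alpha,\psi)$ by
$(-\alpha,e_0\cdot\psi)$ if $k=0$. Since $L_\alpha e_1=-e_1L_\alpha$ and
$L_{-\alpha}e_0=-e_0L_\alpha$, we have then achieved $L_\alpha\psi=\mu\psi$.

If $ck=0$, then by \eqref{dirac} the spinor $u=e^{\alpha x_0}\psi$ is as required.

Let $ck>0$. By \eqref{dirac} the plane wave $u_0:=x_0^{k/2+\alpha/c}\psi$ satisfies
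$Du_0=\mu u_0$. Moreover $|u_0|\le Cx_0^s$ with $s:=k/2+|\Im\kappa|/c$. We pass to the
ball model $\{z\in\mR^{k+1}\mid|z|<1\}$ centered at $o$. There $|z|=\tanh(cr/2)$ and
$x_0=(1-|z|^2)/|z-\xi_0|^2$, where $\xi_0\in\mS^k$ corresponds to the point $\infty$.

The rotations about $o$ lift to an action of $\Spin(k+1)$ on $\Sigma_M$ which is
fiberwise isometric and commutes with $D$. For an open neighbourhood $U$ of the
identity we set, using Haar measure,
\[
u:=\int_U g\,u_0\dd g.
\]
This spinor is smooth and $Du=\mu u$. By continuity $u\ne0$ if $U$ is small enough.
Let $0<\eta<k$. From $|z-\xi|\ge1-|z|$ for $\xi\in\mS^k$ and from $2s\ge k$ we obtain
\[
|u|\le C\int_{\mS^k}\frac{(1-|z|^2)^s}{|z-\xi|^{2s}}\dd\xi
\le C(1-|z|)^{k-s-\eta}\int_{\mS^k}\frac{\mathrm{d}\xi}{|z-\xi|^{k-\eta}}.
\]
The last integral is bounded uniformly in $z$, because $|z-\xi|\ge\frac12|z'-\xi|$ for
a point $z'\in\mS^k$ nearest to $z$. As $e^{-cr}\le1-|z|\le2e^{-cr}$, it follows that
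$|u|\le C_\eta e^{(|\Im\kappa|-ck/2+c\eta)r}$. Since $\eta$ can be arbitrarily small,
the lemma is proved.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$\sigma_p$ lies in the $L^p$-spectrum}\label{sec.lower}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{prop}\label{lower}
For $2\le p\le\infty$ we have $\sigma_p\subset\Spec_{L^p}(D)$.
\end{prop}

\begin{proof}
Let $\mu\in\sigma_p$, so that $\mu^2=\lambda_0^2+\kappa^2$ with
$|\Im\kappa|-ck/2\le-ck/p$. Take $u$ from Lemma~\ref{eigen}, and set
$u_\epsilon:=e^{-\epsilon r}u$ for $\epsilon>0$. Then
$|u_\epsilon|\le C_{\epsilon/2}\,e^{-(ck/p+\epsilon/2)r}$, so $u_\epsilon\in L^p$. By
\eqref{leibniz},
\[
(D-\mu)u_\epsilon=-\epsilon\,\nabla r\cdot u_\epsilon.
\]
Thus $0\ne u_\epsilon\in H_1^p$ and $\|(D-\mu)u_\epsilon\|_p=\epsilon\|u_\epsilon\|_p$.
As $\epsilon$ is arbitrary, $D-\mu$ has no bounded inverse.
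\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The set $\sigma_p=\sigma_{p^*}$ is invariant under complex conjugation. By
Lemma~\ref{duality}, Propositions~\ref{upper} and~\ref{lower} therefore both extend to
all $p\in[1,\infty]$. The last assertion is the case $\mu=0$, where
$\kappa=\pm\ii\lambda_0$.
\end{proof}

\begin{remark}
In Sections~\ref{sec.par}--\ref{sec.upper} the manifold enters only through its
bounded geometry, the volume bound \eqref{volume} and the gap \eqref{gap}. So the
inclusion $\Spec_{L^p}(D)\subset\sigma_p$ holds on every connected spin manifold with
these three properties, where $ck$ may be any nonnegative number for which
\eqref{volume} is true. This is the Dirac counterpart of Taylor's bound
\cite{Taylor}.
\end{remark}

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Density and duality}\label{app}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

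The following well-known facts hold on any complete spin manifold.

\begin{lemma}\label{duality}
Let $1\le p<\infty$. Then $C_c^\infty$ is dense in $H_1^p$ for the graph norm, and the
adjoint of $D$ on $L^p$ is $D$ on $L^{p^*}$. In particular, $D$ is self-adjoint on
$L^2$, and $\mu\in\Spec_{L^p}(D)$ if and only if $\bar\mu\in\Spec_{L^{p^*}}(D)$.
\end{lemma}

\begin{proof}
By completeness there are compactly supported Lipschitz functions $0\le h_j\le1$ with
$h_j\to1$ pointwise and $|\nabla h_j|\le1/j$. For $u\in H_1^p$, \eqref{leibniz} gives
$h_ju\to u$ in the graph norm. As $D$ has order one, compactly supported elements of
$H_1^p$ are graph norm limits of smooth ones by Friedrichs' mollifiers \cite{Fr}.

Consequently, $v\in L^{p^*}$ is mapped to $w\in L^{p^*}$ by the adjoint if and only if
$(Du,v)=(u,w)$ for all $u\in C_c^\infty$, i.e., if and only if $Dv=w$
distributionally. Finally, a closed densely defined operator on a Banach space has a
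bounded inverse if and only if its adjoint does \cite[Theorem~III.5.30]{Kato}.
\end{proof}

\end{document}
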